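\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}

\def\Aut{\operatorname{Aut}}
\def\Lie{\operatorname{Lie}}
\def\Spec{\operatorname{Spec}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\fa{{\mathfrak a}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}

\title[Automorphisms of toroidal horospherical varieties]{A short proof of the structure theorem for automorphism groups of toroidal horospherical varieties}
\author{Claude}
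\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barban, Hwang and Kwon determined the dimension, the unipotent radical and a Levi subgroup of the connected automorphism group of a smooth complete toroidal horospherical variety. We give a short proof of their theorem by grading the vector fields by the torus that acts along the toric fibers. The proof requires no structure theorem for the automorphisms of the fiber, of the base, or of the variety with its boundary, and it does not use smoothness. As an application, we obtain a reductivity criterion for toric bundles over rationally connected manifolds.
\end{abstract}

\maketitle

\section{Introduction}

When the connected automorphism group $\Aut^0(X)$ of a complete complex variety is linear, one would like to read off its dimension, its unipotent radical and a Levi subgroup from the geometry of $X$. The unipotent radical is of particular interest, since on a Fano manifold it obstructs K\"ahler--Einstein metrics (\cite{Matsushima}).

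Demazure treated toric varieties in \cite{Demazure}, by means of the roots that now bear his name, and rational homogeneous spaces in \cite{DemazureRHS}. For a smooth complete toroidal spherical $G$-variety, Bien and Brion described $\Lie(\Aut^0(X))$ as a $G$-module (\cite[Proposition~4.1.1]{BienBrion}), Brion proved that the connected stabilizer of the boundary is reductive (\cite[Theorem~4.4.1]{Brion}), and Pezzini found a Levi subgroup (\cite{Pezzini}). Additive subgroups normalized by a Borel subgroup are studied in \cite{AA, AZ}, and the orbits of $\Aut^0(X)$ in \cite{CR}.

In the horospherical case the full structure, including the unipotent radical, was obtained by Barban, Hwang and Kwon (\cite{BHK}). The purpose of this paper is to give a simpler proof of their results. The four statements below are Theorems~1.1--1.3 and Corollary~1.4 of \cite{BHK}, without the smoothness hypothesis made there.

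Let $X$ be a complete toroidal horospherical $G$-variety. It is a homogeneous bundle $\Phi\colon X\to G/P$ whose fiber $F$ is a complete toric variety under a quotient torus $S$ of $P$. Let $\cR^+_G(X)$ be the set of Demazure roots of $F$ that are nonnegative on the colors of $X$. It splits into the set $\cS^+_G(X)$ of those $m$ for which $-m$ also lies in $\cR^+_G(X)$, and its complement $\cU^+_G(X)$. We write $V(m)$ for the simple $G$-module with highest weight $m$ relative to the Borel subgroup $B^+$ fixed in \S\ref{subsection:horospherical}.

\begin{theorem}[Corollaries \ref{coro:dimension} and \ref{coro:radical}]\label{main:dimension}
We have
\[
\dim\Aut^0(X)=\dim\Aut^0(G/P)+\dim F+|\cS^+_G(X)|+\sum_{m\in\cU^+_G(X)}\dim V(m),
\]
and $\Aut^0(X)$ is reductive exactly when $\cU^+_G(X)$ is empty.
\end{theorem}

The set $\cR^+_G(X)$ has the following geometric meaning.

\begin{theorem}[Theorem \ref{theorem:extension}]\label{main:extension}
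A Demazure root $m$ of $F$ belongs to $\cR^+_G(X)$ if and only if its $\G_a$-action on $F$ is the restriction of a $B^+$-normalized $\G_a$-action on $X$ that maps each fiber of $\Phi$ to itself. There is at most one such action on $X$.
\end{theorem}

Let $U^+_m\subset\Aut^0(X)$ be the resulting $\G_a$-subgroup, and let $\Aut_G(X)$ be the group of $G$-equivariant automorphisms of $X$.

\begin{theorem}[Corollaries \ref{coro:radical} and \ref{coro:G}]\label{main:Levi} $ $
\begin{enumerate}
\item The $G$-conjugates of the groups $U^+_m$ with $m\in\cU^+_G(X)$ generate the unipotent radical of $\Aut^0(X)$. Its Lie algebra is the multiplicity-free $G$-module $\bigoplus_{m\in\cU^+_G(X)}V(m)$.
\item Let $G'\subset\Aut^0(X)$ be generated by $G$ and $\Aut_G(X)$, and let $L$ be generated by $G'$ and the $U^+_m$ with $m\in\cS^+_G(X)$. Then $L$ is closed, connected and reductive, and
\[
\Lie(L)\simeq\Lie(G')\oplus\bigoplus_{m\in\cS^+_G(X)}V(m)
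\]
as $G$-modules. Each of these $V(m)$ is a line and occurs once in $\Lie(L)$. The group $L$ is a Levi subgroup of $\Aut^0(X)$ if and only if $G$ maps onto $\Aut^0(G/P)$.
\end{enumerate}
\end{theorem}

Let $\partial_GX$ be the complement of the open $G$-orbit, and $\Aut^0(X,\partial_GX)$ the identity component of the group of automorphisms preserving each of its components.

\begin{corollary}[Corollary \ref{coro:boundary}]\label{main:boundary}
The group $\Aut^0(X,\partial_GX)$ and the $U^+_m$ with $m\in\cS^+_G(X)$ always generate a Levi subgroup of $\Aut^0(X)$.
\end{corollary}

The proof in \cite{BHK} compares $\Aut^0(X)$ with the groups of the base and of the fiber. Blanchard's lemma and Brion's theorem give a surjection onto $\Aut^0(G/P)$. The Lie algebra of its kernel $K$ is computed from the theorems of Demazure, Grauert and Borel--Weil--Bott. A Levi decomposition is then lifted along $K^0\to\Aut^0(F)$, whose kernel is first shown to be unipotent. For Corollary~\ref{main:boundary}, the variety is shown to be horospherical under $\Aut^0(X,\partial_GX)$, and the two sets of spherical data are matched.

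We work instead with the weight decomposition of $H^0(X,T_X)$ under $S$. Since $S$ acts trivially on the base, this decomposition is local over $G/P$, and one computation on a product chart gives all the weight spaces (Lemma~\ref{lemma:key}). The unipotent radical is then found weight by weight, using a fixed point, the symmetry of the roots of a reductive group, and a single bracket (Theorem~\ref{theorem:structure}). Its Lie algebra is a sum of whole weight spaces, so it has only one $S$-stable complement, and this identifies a Levi subgroup. Of the results listed in the previous paragraph we need only an elementary form of the Borel--Weil theorem, which we prove (Lemma~\ref{lemma:functions}). Demazure's description of $\Aut^0(F)$ and the reductivity of $\Aut^0(X,\partial_GX)$ come out as consequences.

Several ingredients are known. Lemma~\ref{lemma:toric} and the bracket \eqref{eq:bracket} go back to Demazure; see \cite{LL} for a modern proof of the toric theorem. The vector fields in Lemma~\ref{lemma:key}(\ref{key:nonzero}) are vertical homogeneous derivations as in \cite{Liendo, ALS}, and the $U^+_m$ are standard root subgroups in the sense of \cite{AA, AZ}. According to a remark of Avdeev recorded in \cite{BHK}, a description of $\Aut^0(X)$ can also be assembled from the general theory in \cite{AZ}, which allows singularities. The weight zero part comes from the Atiyah sequence (\cite{Atiyah}), and our fixed point argument adapts the classical proof that $\Aut^0(G/P)$ is semisimple. What we contribute is the direct deduction of the whole structure theorem from the $S$-grading.

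\subsection*{Outline}
Section~\ref{section:preliminaries} lists the general facts that we quote and proves two elementary lemmas. Section~\ref{section:main} proves the four statements above. Section~\ref{section:application}, which is not needed for them, applies the same argument to bases that need not be homogeneous.

\subsection*{Notation}
Varieties are irreducible and defined over $\C$, and $G$ is a connected reductive group. The unipotent radical of a linear algebraic group $A$ is $R^u(A)$. Groups act on functions by $(g.f)(x)=f(g^{-1}.x)$. If $V$ is a module over the torus $S$, then $V_m$ is its subspace of weight $m$. A subgroup of $\Aut^0(X)$ is said to contain $G$ if it contains the image of $G$. If a group $Q$ acts on $X$, a $\G_a$-action $\alpha\colon\G_a\to\Aut(X)$ is \emph{$Q$-normalized of weight $\omega$} when $q\,\alpha(s)\,q^{-1}=\alpha(\omega(q)s)$ for all $q\in Q$ and $s\in\G_a$.

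\section{Preliminaries}\label{section:preliminaries}

\subsection{Automorphism groups and vector fields}\label{subsection:groups}

A vector field on a variety $X$ is a derivation of $\cO_X$. If $X$ is normal, regularity of a vector field can be tested in codimension one. If $X$ is moreover complete and rationally connected, then $\Aut^0(X)$ is a linear algebraic group, and differentiating its action on functions identifies its Lie algebra with $H^0(X,T_X)$ (\cite{MatOo, Ramanujam}). The Lie algebra of the stabilizer of a closed subvariety consists of the fields tangent to it, that is, preserving its ideal.

Besides the correspondence between connected subgroups and their Lie algebras, we use four textbook facts on a connected complex linear algebraic group $A$ (see \cite{Borel, OV}, and \cite{Mostow} for the last one).
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:generate} Any family of closed connected subgroups of $A$ generates a closed connected subgroup, whose Lie algebra is generated by their Lie algebras.
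\item\label{A:fixed} If $A$ is unipotent, it has a fixed point on every complete $A$-variety.
\item\label{A:symmetric} If $A$ is reductive, the set of weights of a subtorus of $A$ in $\Lie(A)$ is stable under $m\mapsto-m$.
\item\label{A:Levi} Every subtorus of $A$ lies in a Levi subgroup, that is, a closed subgroup $L$ such that $A=R^u(A)\rtimes L$.
\end{enumerate}

\subsection{Toric varieties and Demazure roots}\label{subsection:toric}

Let $S$ be a torus with character lattice $M$, dual lattice $N$ and Lie algebra $\fs=N\otimes\C$. For $m\in M$ let $z^m\in\C[S]$ be the function $t\mapsto m(t)^{-1}$, which has weight $m$. On any $S$-variety, an element $v\in\fs$ defines a vector field $\partial_v$, and $\partial_vf=\langle m,v\rangle f$ for every rational function $f$ of weight $m$.

Let $F\supset S$ be a complete normal toric variety (see \cite{CLS}). Its invariant prime divisors $E_\rho$ are indexed by the primitive generators $\rho\in N$ of the rays of a complete fan, in such a way that $z^m$ has order $\langle m,\rho\rangle$ along $E_\rho$. We call these vectors the \emph{rays} of $F$.

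\begin{definition}
An element $m\in M$ is a \emph{Demazure root} of $F$ if it takes the value $-1$ on one ray, denoted by $\rho_m$, and is nonnegative on all the others. The $\G_a$-action of $m$ is the one generated by the vector field $z^m\partial_{\rho_m}$.
\end{definition}

The signs are those of \cite{AZ}. They give the $\G_a$-action of $m$ the weight $m$, as it has in \cite{BHK}.

\begin{lemma}\label{lemma:toric}
Let $m\in M$ and $v\in\fs$ be nonzero. The field $z^m\partial_v$ is regular on $F$ if and only if $m$ is a Demazure root and $v\in\C\rho_m$. In that case it is not tangent to $E_{\rho_m}$.
\end{lemma}

\begin{proof}
Given a ray $\rho$, choose a basis of $N$ with first vector $\rho$, and write $m$, $v$ and $z$ in the corresponding coordinates, so that $m_1=\langle m,\rho\rangle$. The union of $S$ and the dense orbit of $E_\rho$ is $\Spec\C[z_1,z_2^{\pm1},\dots,z_n^{\pm1}]$, and
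\[
z^m\partial_v(z_i)=v_i\,z_i\,z_1^{m_1}\cdots z_n^{m_n}.
\]
So the field is regular on this open set if and only if either $\langle m,\rho\rangle\ge0$, or $\langle m,\rho\rangle=-1$ and $v\in\C\rho$. In the second case it sends $z_1$ to a unit, so it is not tangent to $E_\rho$. These open sets cover $F$ up to codimension two. Since the fan is complete, $m$ is negative on at least one ray, while the line $\C v$ contains at most one vector on which $m$ equals $-1$. The lemma follows.
\end{proof}

\subsection{Toroidal horospherical varieties}\label{subsection:horospherical}

Fix opposite Borel subgroups $B^\pm$ of $G$ and put $T=B^+\cap B^-$. Let $H$ be a closed subgroup containing $R^u(B^-)$. Then $P\coloneqq N_G(H)$ contains $B^-$, and $S\coloneqq P/H$ is a torus. The complete toroidal horospherical varieties with open orbit $O\coloneqq G/H$ are the bundles
\[
\Phi\colon X=G\times^PF\longrightarrow Y\coloneqq G/P,
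\]
where $F$ is a complete $S$-toric variety on which $P$ acts through $S$ (\cite{Pasquier, Timashev}).

The torus $S$ acts faithfully on $X$ by $t.[g,x]=[g,t.x]$, and this action commutes with $G$. Every equivariant automorphism of $G/H$ is a right translation by an element of $N_G(H)/H$, so $\Aut_G(X)=S$. Since $T$ maps onto $S$, we may regard $M$ as a group of characters of $T$, and hence of $B^+$.

Let $P^+\supset B^+$ be the parabolic subgroup opposite to $P$. The action map identifies $R^u(P^+)\times F$ with the preimage of the open Schubert cell, and $R^u(P^+)\times S$ with the open $B^+$-orbit. In particular $X$ is rational. Translating by $G$, we cover $X$ by \emph{charts} $\Phi^{-1}(W)\simeq W\times F$, where $W\subset Y$ is open and affine, $S$ acts on the second factor, and $O$ corresponds to $W\times S$.

For $m\in M$, define $f_m\in\C(O)$ by $f_m(u,t)=z^m(t)$ on $R^u(P^+)\times S$. It has weight $m$ for both $B^+$ and $S$, and $f_mf_{-m}=1$. Any $B^+$-eigenfunction in $\C(O)$ is $R^u(P^+)$-invariant and restricts to an eigenfunction on $S$, so it is a multiple of some $f_m$. The \emph{colors} are the $B^+$-stable prime divisors of $O$. They form a set $\cD^+$, and the \emph{color map} $\epsilon^+\colon\cD^+\to N$ is defined by letting $\langle m,\epsilon^+(D)\rangle$ be the order of $f_m$ along $D$. As $f_m$ is invertible on the open $B^+$-orbit, we have
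\[
M^+\coloneqq\{m\in M:\langle m,\epsilon^+(\cD^+)\rangle\ge0\}=\{m\in M:f_m\in\C[O]\}.
\]

\begin{lemma}\label{lemma:functions}
If $m\in M^+$, then $\C[O]_m\simeq V(m)$, with highest weight vector $f_m$. Otherwise $\C[O]_m=0$. If both $m$ and $-m$ lie in $M^+$, then $\C[O]_m=\C f_m$.
\end{lemma}

\begin{proof}
The space $\C[O]_m$ is a rational $G$-module, hence a direct sum of simple ones, and its only possible highest weight line is $\C f_m$. This gives the first two claims. The last follows from $f_{-m}\,\C[O]_m\subset\C[O]_0=\C$.
\end{proof}

\section{Main results}\label{section:main}

\begin{setup}\label{setup}
Let $\Phi\colon X=G\times^PF\to Y$ be as in \S\ref{subsection:horospherical}. Put $A\coloneqq\Aut^0(X)$, and let
\[
\fa\coloneqq\Lie(A)=H^0(X,T_X)=\bigoplus_{m\in M}\fa_m
\]
be the weight decomposition under $S\subset A$. Each $\fa_m$ is a $G$-module, because $G$ commutes with $S$. We identify $\fs$ with $\{\partial_v:v\in\fs\}\subset\fa_0$.
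\end{setup}

\begin{definition}[{\cite[Definition~3.2]{BHK}}]
Let $\cR^+_G(X)$ be the set of Demazure roots of $F$ that lie in $M^+$, and put
\[
\cS^+_G(X)\coloneqq\cR^+_G(X)\cap\bigl(-\cR^+_G(X)\bigr),\qquad
\cU^+_G(X)\coloneqq\cR^+_G(X)\setminus\cS^+_G(X).
\]
\end{definition}

For $m\in\cR^+_G(X)$ we write $\xi_m\coloneqq f_m\partial_{\rho_m}$.

\begin{theorem}\label{theorem:extension}
For $m\in\cR^+_G(X)$, the field $\xi_m$ generates a $\G_a$-action on $X$ which is $B^+$-normalized of weight $m$, preserves each fiber of $\Phi$, and restricts on $F$ to the $\G_a$-action of $m$. Up to rescaling the parameter, these are the only nontrivial $B^+$-normalized $\G_a$-actions on $X$ preserving each fiber.
\end{theorem}

This implies Theorem~\ref{main:extension}, since the restriction of $c\,\xi_m$ to $F$ determines both $m$ and $c\in\C^\times$. We deduce it from the following computation of the weight spaces.

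\begin{lemma}\label{lemma:key} $ $
\begin{enumerate}
\item\label{key:nonzero} The nonzero weights of $S$ in $\fa$ are the elements of $\cR^+_G(X)$. For such a weight, $\fa_m=\C[O]_m\,\partial_{\rho_m}\simeq V(m)$, with highest weight vector $\xi_m$. If $m\in\cS^+_G(X)$, then $\fa_m=\C\xi_m$.
\item\label{key:zero} Restricting derivations to $\C(Y)\subset\C(X)$ gives a $G$-equivariant homomorphism of Lie algebras $\pi\colon\fa\to H^0(Y,T_Y)$. It vanishes on $\fa_m$ for $m\ne0$, and the sequence
\[
0\longrightarrow\fs\longrightarrow\fa_0\xrightarrow{\ \pi\ }H^0(Y,T_Y)\longrightarrow0
\]
is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart $W\times F$. The vector fields of weight $m$ on $W\times S$ are the fields
\begin{equation}\label{eq:local}
\xi=z^m(\eta+\partial_v),
\end{equation}
where $\eta$ is a vector field on $W$ and $v\colon W\to\fs$ is a morphism. We determine which of them are regular on $W\times F$.

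Let $m\ne0$ and $0\ne\xi\in\fa_m$. For $c\in\C[W]$, the function $\xi(c)=z^m\eta(c)$ is regular on $W\times F$, hence constant on the complete fibers. Thus $\eta=0$, and $\xi$ restricts to the field $z^m\partial_{v(y)}$ on the fiber over $y\in W$. By Lemma~\ref{lemma:toric}, $m$ is a Demazure root and $v$ takes values in $\C\rho_m$. This holds on every chart, so $\xi=h\,\partial_{\rho_m}$ with $h\in\C[O]_m$. Conversely, let $m$ be a Demazure root and $h\in\C[O]_m$. On each chart $h=c\,z^m$ with $c\in\C[W]$, so $h\,\partial_{\rho_m}$ is regular by the same lemma. Hence $\fa_m=\C[O]_m\,\partial_{\rho_m}$. As $\partial_{\rho_m}$ is $G$-invariant, (\ref{key:nonzero}) follows from Lemma~\ref{lemma:functions}. We have also seen that $\fa_m$ annihilates $\C(Y)$.

For $m=0$, every field \eqref{eq:local} is regular on $W\times F$ and acts on $\C(Y)$ as $\eta$. We therefore have an exact sequence of sheaves
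\[
0\longrightarrow\fs\otimes\cO_Y\longrightarrow(\Phi_*T_X)^S\longrightarrow T_Y\longrightarrow0.
\]
Since $Y$ is smooth, projective and rational, $H^0(Y,\cO_Y)=\C$ and $H^1(Y,\cO_Y)=0$. Taking global sections gives (\ref{key:zero}).
\end{proof}

In particular, the fields tangent to all fibers of $\Phi$ form the ideal
\begin{equation}\label{eq:vertical}
\fk\coloneqq\ker\pi=\fs\oplus\bigoplus_{m\in\cR^+_G(X)}\fa_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:extension}]
In a faithful representation of $A$, the element $\xi_m$ shifts the weights of $S$ by $m\ne0$, so it is nilpotent. Hence $U^+_m\coloneqq\exp(\C\xi_m)$ is a closed subgroup isomorphic to $\G_a$. Its action has the stated properties, because $\xi_m$ is a $B^+$-eigenvector of weight $m$, lies in $\fk$, and restricts to $z^m\partial_{\rho_m}$ on $F$.

Conversely, a nontrivial $B^+$-normalized action preserving each fiber is generated by a nilpotent $B^+$-eigenvector in $\fk$. In \eqref{eq:vertical}, the group $G$ acts trivially on $\fs$, which has no nonzero nilpotent element, and the other summands are simple with distinct nonzero highest weights. So the generator is a multiple of some $\xi_m$.
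\end{proof}

\begin{corollary}\label{coro:dimension}
There is an isomorphism of $G$-modules
\[
\fa\simeq\Lie(\Aut^0(G/P))\oplus\fs\oplus\bigoplus_{m\in\cR^+_G(X)}V(m),
\]
and the dimension formula of Theorem~\ref{main:dimension} holds.
\end{corollary}

\begin{proof}
Combine the two parts of Lemma~\ref{lemma:key}, and note that $\dim\fs=\dim F$.
\end{proof}

\subsection{Structure theorem}

One argument computes the unipotent radical of $A$ and of all the subgroups that we need.

\begin{theorem}\label{theorem:structure}
Let $A'\subset A$ be a closed connected subgroup containing $G$ and $S$, and let $\cR'\subset\cR^+_G(X)$ be the set of nonzero weights of $S$ in $\Lie(A')$. Then
\[
\Lie(R^u(A'))=\bigoplus_{m\in\cR',\ -m\notin\cR'}\fa_m.
\]
\end{theorem}

\begin{proof}
For $m\in\cR'$, the simple $G$-module $\fa_m$ is contained in $\Lie(A')$. The ideal $\fu\coloneqq\Lie(R^u(A'))$ of $\Lie(A')$ is the sum of its weight spaces $\fu_m$, and there are three kinds of weights to consider.

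\emph{The weight $0$.} By \ref{A:fixed}, the group $R^u(A')$ fixes a point $x\in X$. It is normalized by $G$, so it fixes every point of the orbit $G.x$. The fields in $\fu$ thus vanish along $G.x$, which maps onto $Y$, and so $\pi(\fu)=0$. By Lemma~\ref{lemma:key}(\ref{key:zero}) we get $\fu_0\subset\fs$. Since $\fu$ consists of nilpotent elements, $\fu_0=0$.

\emph{A weight $m\in\cR'$ with $-m\notin\cR'$.} By \ref{A:symmetric}, applied to $A'/R^u(A')$, the weight $m$ does not occur in $\Lie(A')/\fu$. Hence $\fu_m=\fa_m$.

\emph{A weight $m\in\cR'$ with $-m\in\cR'$.} Here $\fa_m=\C\xi_m$. From $f_mf_{-m}=1$ and $\langle-m,\rho_m\rangle=\langle m,\rho_{-m}\rangle=1$ we obtain
\begin{equation}\label{eq:bracket}
[\xi_m,\xi_{-m}]=[f_m\partial_{\rho_m},\,f_{-m}\partial_{\rho_{-m}}]=\partial_{\rho_{-m}}-\partial_{\rho_m}.
\end{equation}
This is nonzero, as $m$ takes the value $2$ on $\rho_{-m}-\rho_m$. If $\xi_m$ were in $\fu$, the bracket would lie in $\fu_0=0$. Hence $\fu_m=0$.
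\end{proof}

\begin{corollary}\label{coro:radical}
We have $\Lie(R^u(A))=\bigoplus_{m\in\cU^+_G(X)}\fa_m$, and $R^u(A)$ is generated by the $G$-conjugates of the $U^+_m$ with $m\in\cU^+_G(X)$. In particular, $A$ is reductive if and only if $\cU^+_G(X)=\emptyset$.
\end{corollary}

\begin{proof}
Take $A'=A$. The statement on generators follows from \ref{A:generate}, since the $G$-translates of $\xi_m$ span $\fa_m$.
\end{proof}

We turn to Levi subgroups.

\begin{proposition}\label{prop:Levi}
Let $C\subset A$ be a closed connected subgroup containing $G$ and $S$, with $\Lie(C)\subset\fa_0$. The group $L_C$ generated by $C$ and the $U^+_m$ with $m\in\cS^+_G(X)$ is closed, connected and reductive, and
\begin{equation}\label{eq:LC}
\Lie(L_C)=\Lie(C)\oplus\bigoplus_{m\in\cS^+_G(X)}\C\xi_m.
\end{equation}
It is a Levi subgroup of $A$ if and only if $\Lie(C)=\fa_0$.
\end{proposition}

\begin{proof}
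By \ref{A:Levi}, some Levi subgroup of $A$ contains $S$. Its Lie algebra $\fl$ is an $S$-stable complement of $\Lie(R^u(A))$ in $\fa$. By Corollary~\ref{coro:radical} there is only one such complement, namely
\[
\fl=\fa_0\oplus\bigoplus_{m\in\cS^+_G(X)}\C\xi_m.
\]
The right side of \eqref{eq:LC} equals $\fl\cap(\Lie(C)+\fk)$, which is a subalgebra because $\fk$ is an ideal. So \ref{A:generate} shows that $L_C$ is closed and connected and satisfies \eqref{eq:LC}. Since $\cS^+_G(X)=-\cS^+_G(X)$, Theorem~\ref{theorem:structure} shows that $L_C$ is reductive. Comparing \eqref{eq:LC} with $\fl$ gives the last claim.
\end{proof}

\begin{corollary}\label{coro:G}
Part (2) of Theorem~\ref{main:Levi} holds.
\end{corollary}

\begin{proof}
The group $G'$ generated by $G$ and $S=\Aut_G(X)$ centralizes $S$, so Proposition~\ref{prop:Levi} applies to $C=G'$. The lines $\C\xi_m$ in \eqref{eq:LC} carry distinct nontrivial characters of $G$. None of them occurs in $\Lie(G')$, which is a quotient of $\Lie(G)\oplus\fs$. Finally, $\pi(\Lie(G'))$ is the Lie algebra of the image of $G$ in $\Aut^0(Y)$. By Lemma~\ref{lemma:key}(\ref{key:zero}), we have $\Lie(G')=\fa_0$ exactly when this image is all of $\Aut^0(Y)$.
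\end{proof}

\begin{corollary}\label{coro:boundary}
The group $\Aut^0(X,\partial_GX)$ is reductive, with Lie algebra $\fa_0$. Together with the $U^+_m$ for $m\in\cS^+_G(X)$, it generates a Levi subgroup of $A$.
\end{corollary}

\begin{proof}
This group contains $G$ and $S$, so its Lie algebra is the sum of its $S$-weight spaces. On a chart, the components of $\partial_GX$ are the divisors $W\times E_\rho$. A field $\eta+\partial_v$ of weight $0$ is tangent to all of them. A nonzero field $c\,z^m\partial_{\rho_m}$ of weight $m\ne0$ is not tangent to $W\times E_{\rho_m}$, by Lemma~\ref{lemma:toric}. So the Lie algebra is $\fa_0$, and we conclude by Theorem~\ref{theorem:structure} and Proposition~\ref{prop:Levi}.
\end{proof}

This completes the proofs of Theorems~\ref{main:dimension}--\ref{main:Levi} and Corollary~\ref{main:boundary}.

\section{Application: toric bundles over rationally connected manifolds}\label{section:application}

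The computation on charts does not involve $G$, so it also gives a reductivity criterion over other bases.

\begin{theorem}\label{theorem:application}
Let $Y$ be a smooth projective rationally connected variety, $O\to Y$ a principal $S$-bundle, $F$ a complete $S$-toric variety, and $X=O\times^SF$. Let $\cR$ be the set of Demazure roots $m$ of $F$ with $\C[O]_m\ne0$. Then $\Aut^0(X)$ is reductive if and only if $\Aut^0(Y)$ is reductive and $\cR=-\cR$.
\end{theorem}

\begin{proof}
Define $A$ and $\fa_m$ as in Setup~\ref{setup}. The bundle is Zariski locally trivial and $H^1(Y,\cO_Y)=0$. Hence the proof of Lemma~\ref{lemma:key} shows that $\cR$ is the set of nonzero weights of $\fa$, that $\fa_m=\C[O]_m\,\partial_{\rho_m}$ for $m\in\cR$, and that $\fa_0/\fs\simeq H^0(Y,T_Y)$.

The connected centralizer $Z$ of $S$ in $A$ has Lie algebra $\fa_0$. It preserves the locus $O$ where $S$ acts freely, so it acts on $Y=O/S$, and $Z/S\to\Aut^0(Y)$ is an isogeny. Thus $Z$ is reductive if and only if $\Aut^0(Y)$ is.

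If $A$ is reductive, then so is the centralizer $Z$ of a torus, and $\cR=-\cR$ by \ref{A:symmetric}. Conversely, assume these two conditions and put $\fu=\Lie(R^u(A))$. The group $R^u(A)\cap Z$ is unipotent and normal in $Z$, so $\fu_0=0$. Let $m\in\cR$, and take nonzero $h\in\C[O]_m$ and $h'\in\C[O]_{-m}$. Then $hh'$ is a nonzero constant, and as in \eqref{eq:bracket},
\[
[h\,\partial_{\rho_m},\,h'\partial_{\rho_{-m}}]=hh'\,(\partial_{\rho_{-m}}-\partial_{\rho_m})\ne0.
\]
So $h\,\partial_{\rho_m}\notin\fu$, and therefore $\fu=0$.
\end{proof}

\begin{corollary}
Let $L_1,\dots,L_k$ be line bundles on $Y$ as above. The group $\Aut^0(\P_Y(L_1\oplus\dots\oplus L_k))$ is reductive if and only if $\Aut^0(Y)$ is reductive and $H^0(Y,L_i\otimes L_j^\vee)=0$ whenever $L_i\not\simeq L_j$.
\end{corollary}

\begin{proof}
View the projective bundle as the bundle of lines, with $F=\P^{k-1}$ and $S=(\C^\times)^k/\C^\times$. The Demazure roots are the differences $e_i-e_j$ of distinct coordinate characters, and $\C[O]_{e_i-e_j}=H^0(Y,L_i\otimes L_j^\vee)$. A line bundle on $Y$ and its dual both have nonzero sections exactly when the bundle is trivial. Now apply Theorem~\ref{theorem:application}.
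\end{proof}

On a rational homogeneous space a line bundle has a nonzero section if and only if it is nef, so this recovers the reductivity criterion of \cite[Theorem~4.1]{BHK}.

\begin{thebibliography}{99}

\bibitem{AA} I. Arzhantsev and R. Avdeev, \emph{Root subgroups on affine spherical varieties}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No. 60.

\bibitem{ALS} I. Arzhantsev, A. Liendo and T. Stasyuk, \emph{Lie algebras of vertical derivations on semiaffine varieties with torus actions}, arXiv:1902.01523.

\bibitem{Atiyah} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{AZ} R. Avdeev and V. Zhgoon, \emph{Root subgroups on horospherical varieties}, arXiv:2312.03377.

\bibitem{BHK} L. Barban, D. Hwang and M. Kwon, \emph{Automorphism groups of toroidal horospherical varieties}, arXiv:2602.07879.

\bibitem{BienBrion} F. Bien and M. Brion, \emph{Automorphisms and local rigidity of regular varieties}, Compositio Math. \textbf{104} (1996), 1--26.

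\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem{Brion} M. Brion, \emph{The total coordinate ring of a wonderful variety}, J. Algebra \textbf{313} (2007), 61--99.

\bibitem{CR} A. Chernov and K. Rolgin, \emph{On orbits of the automorphism group of toroidal spherical varieties}, arXiv:2609.35683.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Demazure} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.

\bibitem{DemazureRHS} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{Liendo} A. Liendo, \emph{$\G_a$-actions of fiber type on affine $\mathbb T$-varieties}, J. Algebra \textbf{324} (2010), 3653--3665.

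\bibitem{LL} A. Liendo and G. Lucchini Arteche, \emph{Automorphisms of products of toric varieties}, arXiv:2101.03600.

\bibitem{MatOo} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem{Matsushima} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. \textbf{11} (1957), 145--150.

\bibitem{Mostow} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{OV} A. L. Onishchik and E. B. Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem{Pasquier} B. Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France \textbf{136} (2008), 195--225.

\bibitem{Pezzini} G. Pezzini, \emph{On reductive automorphism groups of regular embeddings}, arXiv:1206.0846.

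\bibitem{Ramanujam} C. P. Ramanujam, \emph{A note on automorphism groups of algebraic varieties}, Math. Ann. \textbf{156} (1964), 25--33.

\bibitem{Timashev} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
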